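\documentclass[aps,pra,10pt]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm,mathtools,braket,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\D}{\mathcal D}
\newcommand{\Li}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal universal contraction rates for driven-dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markovian environment can erase the initial state of a quantum system no matter how the system is driven. Wolff, Malz and Trivedi characterized the dissipators that do so. Their guaranteed rate carries a factor $d^{-(d-1)^2}$ in dimension $d$, and they asked for optimal rates. We remove this factor and find the worst-case rate as a function of a leakage parameter, up to an absolute constant when the leakage is small. At fixed conductance we prove a rate that is inverse polynomial in $d$, with an exponent of optimal order. We also give a variational bound with dimension-free constants, which is two-sided when engineered dissipation is allowed. Finally, we show that periodic driving can be exponentially more effective than static driving: a uniform ladder has an inverse-polynomial gap for every constant Hamiltonian, yet its optimal drive-independent rate is $e^{-\Theta(d)}$.
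\end{abstract}
\maketitle

A quantum system coupled to a memoryless environment evolves under a Lindblad equation. In most experiments the jump operators are set by the environment, and only the Hamiltonian can be varied. How long can such control keep two initial states distinguishable? The answer bounds the lifetime of any memory, classical or quantum, that can be built from the system. The question is hardest for non-unital noise, which a controller can use to remove entropy \cite{BGH}.

Several recent works give algebraic criteria for relaxation under time-dependent Lindbladians \cite{DiMeglio,YH,WMT,MB}. The closest to ours is that of Wolff, Malz and Trivedi \cite{WMT}. They proved that all drives lead to exponential contraction at a common rate exactly when the jump operators have no pair of nonzero, mutually orthogonal invariant subspaces. Their general rate is, however, of order $10^{-83}$ or less in units of the noise strength for a ten-level system. They obtained better rates for special classes, including unital dissipators and short ladders. They left open the optimal rates, whether the poor dependence on dimension can be avoided, and whether time-dependent drives can slow contraction much more than constant ones.

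In this paper we address these three questions. We first prove two rates that are positive for every dissipator satisfying the criterion of Ref.~\cite{WMT}, and we construct dissipators showing that both are sharp. We then present the variational bound behind the first of them. Its main ingredient is that the determinant of a co-evolving reference distribution limits how strongly any drive can confine the system. Lastly, we prove an exponential separation between constant and periodic drives.

\section*{Preliminaries}
We work on $\mathbb C^d$ with $d\ge2$ and consider
\begin{equation}\label{eq:master}
\dot\rho=\Li_t\rho=-i[H(t),\rho]+\D\rho,\qquad \D=\sum_j\D_{L_j},\qquad \D_L\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.
\end{equation}
The Hamiltonian is locally integrable and otherwise arbitrary. The finitely many $L_j$ are not all zero and need not be traceless. We write $\mathcal E_{t,s}$ for the propagator, $\norm\cdot_p$ for the Schatten norms and $\norm\cdot$ for the operator norm. Our results are collected in Table~\ref{tab}.

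\begin{dfn}[Optimal Hamiltonian-independent rate]\label{def:rate}
The number $\gamma_*$ is the supremum of those $\gamma\ge0$ for which some constant $K$ satisfies
\begin{equation}\label{eq:contr}
\norm{\mathcal E_{t,s}(\rho-\sigma)}_1\le Ke^{-\gamma(t-s)}\norm{\rho-\sigma}_1
\end{equation}
for all drives $H(\cdot)$, all states $\rho,\sigma$ and all $t\ge s\ge0$.
\end{dfn}

We measure the noise strength by $\Gamma=\norm{\sum_jL_j^\dagger L_j}$ and $M=\sum_j\norm{L_j}_2^2\le d\Gamma$. For an orthogonal projector $P$, let $\Lambda(P)=\sum_j\norm{(I-P)L_jP}_2^2$. This vanishes exactly when the range of $P$ is invariant under all jump operators.

\begin{dfn}[Leakage and conductance]
The leakage $\lambda$ and the conductance $h$ of $\D$ are
\begin{equation}
\lambda=\min_{P\perp Q}\max\{\Lambda(P),\Lambda(Q)\},\qquad h=\min_{P\perp Q}\max\Big\{\frac{\Lambda(P)}{\tr P},\frac{\Lambda(Q)}{\tr Q}\Big\},
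\end{equation}
where $P$ and $Q$ are nonzero orthogonal projectors with $PQ=0$.
\end{dfn}

We have $\lambda/d\le h\le\lambda\le\Gamma$. In this notation, the main theorem of Ref.~\cite{WMT} says that $\gamma_*>0$ if and only if $\lambda>0$. The rate proved there is at most
\begin{equation}\label{eq:old}
d^{-(d-1)^2}\,\Gamma\,(\delta/\Gamma)^{d-1},
\end{equation}
where $\delta\le\lambda$ is a spanning-tree parameter recalled in Appendix~\ref{app:pre}. Our proofs do not rely on that theorem, and they recover both of its directions.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Setting}&\textbf{Result}&\textbf{Reference}\\
\midrule
Given leakage $\lambda\le\Gamma/d^2$&Worst-case rate is $\Theta(1)\,\Gamma(\lambda/\Gamma)^{d-1}$&Theorem~\ref{thm:leak}\\
Given conductance $h$&Rate at least $\Gamma d^{-O(\Gamma/h)}$, exponent of optimal order&Theorem~\ref{thm:cond}\\
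Engineered dissipation allowed&Two-sided bound with dimension-free constants&Theorem~\ref{thm:var}\\
A bit survives at most $r$ jumps&Explicit rate with dimension factor $d^{-r}$&Corollary~\ref{cor:words}\\
Uniform ladder&Constant drives give $1/\mathrm{poly}(d)$, but $\gamma_*=e^{-\Theta(d)}$&Theorem~\ref{thm:ladder}\\
\bottomrule
\end{tabular}
\caption{Contraction rates established in this paper.}\label{tab}
\end{table}

\section*{Universal contraction rates}
Our first result replaces $\delta$ in Eq.~\eqref{eq:old} by $\lambda$ and removes the factor $d^{-(d-1)^2}$.

\begin{thm}[Optimal rate for given leakage]\label{thm:leak}
Every dissipator satisfies Eq.~\eqref{eq:contr} for all drives with $K=\sqrt{d/2}$ and
\begin{equation}\label{eq:leak}
\gamma=\frac{1}{2e^2}\Big(1+\sqrt{2\lambda/\Gamma}\Big)^{-2(d-2)}\;\Gamma\Big(\frac\lambda\Gamma\Big)^{d-1}.
\end{equation}
Conversely, for every $d\ge2$ and every value of $\lambda/\Gamma$ in $(0,1/3]$, some dissipator has $\gamma_*\le\Gamma(\lambda/\Gamma)^{d-1}$.
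\end{thm}

\noindent The rate is proved in Appendix~\ref{app:var} and the converse in Appendix~\ref{app:ex}. The prefactor in Eq.~\eqref{eq:leak} always exceeds $6^{-d}$. It exceeds $1/251$ in every dimension when $\lambda\le\Gamma/d^2$, so in that regime the theorem is optimal up to an absolute constant. The power $d-1$ is familiar from consensus on time-varying rooted graphs \cite{CMA,AB}.

By the converse, a rate expressed through $d$, $\Gamma$ and $\lambda$ alone cannot avoid exponential decay in $d$. This changes if large subspaces are required to leak in proportion to their dimension.

\begin{thm}[Polynomial rate for given conductance]\label{thm:cond}
Every dissipator satisfies $\gamma_*\le4h$. If $h>0$, then Eq.~\eqref{eq:contr} holds for all drives with $K=2$ and
\begin{equation}\label{eq:cond}
\gamma=\frac\Gamma4\,(d+1)^{-5\Gamma/h}.
\end{equation}
Conversely, for each $\eta\in(0,1]$ there are dissipators of arbitrarily large dimension with $h\ge\eta\Gamma/24$ and $\gamma_*\le\Gamma d^{-1/(2\eta)}$.
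\end{thm}

\noindent The bounds are proved in Appendix~\ref{app:cond} and the converse in Appendix~\ref{app:ex}. The theorem is an analogue of Cheeger's inequality for Markov chains \cite{LS}, from which we borrow the decomposition into level sets. The usual conductance is weighted by a stationary state, which a driven system generally lacks, whereas $h$ depends on the jump operators alone. The idea of the proof is that at each instant either the positive or the negative part of $\rho(t)-\sigma(t)$ must spread. We measure the spreading by a R\'enyi entropy of small order, which the noise can reduce only slowly. Since this entropy is bounded, the two parts are forced to meet and cancel.

\section*{A variational bound}
Spectral-gap methods compare the evolving state with a fixed point, and Ref.~\cite{WMT} identifies this as the obstacle to using them under driving. We instead optimize over the reference states that a drive could sustain. For a positive definite state $\pi$ and a Hermitian $X$, put
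\begin{equation}
C(\pi)=\sum_j\norm{\pi^{-1/2}L_j\pi^{1/2}}_2^2,\quad E_\pi(X)=\sum_j\norm{[X,L_j]\pi^{1/2}}_2^2,\quad \Var_\pi X=\tr\pi X^2-(\tr\pi X)^2.
\end{equation}
With the convention $\inf\emptyset=\infty$, define
\begin{equation}
g(m)=\inf\Big\{\frac{E_\pi(X)}{\Var_\pi X}\;:\;C(\pi)\le m,\ [X,\pi]=0,\ X\notin\mathbb RI\Big\}.
\end{equation}
The function $g$ is non-increasing. It is finite for $m\ge M$ because $C(I/d)=M$.

The argument also covers a stronger controller, who may add measurable jump operators $J_a(t)$ to Eq.~\eqref{eq:master} subject to $\sum_a\norm{J_a(t)}_2^2\le\kappa$. Let $\gamma_*(\kappa)$ be the rate of Definition~\ref{def:rate} for this class of controls, so that $\gamma_*=\gamma_*(0)$.

\begin{thm}[Variational bound]\label{thm:var}
Let $\varphi:[0,\infty)\to[0,\infty]$ be convex and non-increasing with $\varphi\le g$. Then Eq.~\eqref{eq:contr} holds for all such controls with $K=\sqrt{d/2}$ and $\gamma=\varphi(M+\kappa)/2$. Moreover,
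\begin{equation}\label{eq:two}
\tfrac14\,g(2M+2\kappa)\le\gamma_*(\kappa)\le g(\kappa),
\end{equation}
and time-independent controls suffice for the upper bound.
\end{thm}

\noindent A proof is given in Appendix~\ref{app:var}. For $\kappa\ge M$ we obtain $g(4\kappa)/4\le\gamma_*(\kappa)\le g(\kappa)$. A static optimization therefore determines the optimal rate of every dissipator in this regime, up to a factor of four in the rate and in $\kappa$.

To explain the proof, recall that the eigenvalues of $\rho(t)-\sigma(t)$ obey a classical master equation \cite{Malvetti,WMT}. We evolve the uniform distribution under the same equation and use the result $p(t)$ as the weight of a $\chi^2$ distance. Such moving weights are a known tool for inhomogeneous Markov chains \cite{SCZ,NL}, and the difficulty lies in controlling them. Here $\frac{d}{dt}\ln\prod_kp_k\ge C-M-\kappa$, while the product is largest at the initial time. The time average of $C$ is thus at most $M+\kappa$, whatever the drive.

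For unital dissipators, Theorem~\ref{thm:var} reproduces the special rate of Ref.~\cite{WMT} (Appendix~\ref{app:var}). It also gives rates in terms of short products of jumps. For a word $w=j_1\dots j_k$ of length $|w|=k\ge0$, let $L_w=L_{j_1}\cdots L_{j_k}$, and set
\begin{equation}
\omega_n=\min_{\norm u=\norm v=1}\ \sum_{|w|,|w'|\le n}\Gamma^{-|w|-|w'|}\,\big|\bra uL_w^\dagger L_{w'}\ket v\big|^2.
\end{equation}
Thus $\omega_n=0$ means that some encoding of a classical bit survives $n$ jumps perfectly.

\begin{cor}[Rates from short words]\label{cor:words}
For every $n\ge1$,
\begin{equation}\label{eq:words}
\gamma_*(\kappa)\ge\frac{\Gamma\omega_n}{4n(n+1)}\Big(1+\sqrt{d+\kappa/\Gamma}\Big)^{-2(n-1)}.
\end{equation}
If $\lambda>0$, there is a largest $r\ge0$ with $\omega_r=0$, and $\gamma_*(\kappa)=\Theta(\kappa^{-r})$ as $\kappa\to\infty$.
\end{cor}

\noindent For $N$ independently decaying qubits, Eq.~\eqref{eq:words} gives $\gamma_*\ge2^{-N^2-O(N\log N)}$, whereas Eq.~\eqref{eq:old} is doubly exponentially small in $N$. Power laws in $\kappa$ are known for autonomous error correction with time-independent generators \cite{Lebreuilly,Shtanko}. The corollary gives the exact exponent for a classical bit when unbounded Hamiltonians and time-dependent engineered jumps are permitted.

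\section*{Constant versus time-dependent drives}
Let $\gamma_{\rm c}$ be the infimum, over constant $H$, of the spectral gap of $-i[H,\cdot\,]+\D$. By the gap we mean the smallest value of $-\re z$ among the eigenvalues $z$ on traceless operators. Ref.~\cite{WMT} shows that $\gamma_{\rm c}$ and $\gamma_*$ vanish together, and raises the possibility that they differ greatly in size. One might hope that they are at least polynomially related.

\begin{hyp}\label{hyp}
There is a constant $a$ such that $\gamma_*/\Gamma\ge(\gamma_{\rm c}/d\Gamma)^a$ for every dissipator.
\end{hyp}

\noindent This fails for the uniform ladder, one of the examples of Ref.~\cite{WMT}, where useful rates were obtained for $d\le5$.

\begin{thm}[Periodic drives can be exponentially better]\label{thm:ladder}
Hypothesis~\ref{hyp} is false. For the single jump operator $L=\sum_{k=1}^{d-1}\ket{k-1}\!\bra k$,
\begin{equation}
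\gamma_{\rm c}\ge10^{-6}d^{-11},\qquad\text{while}\qquad\frac{e^{-d}}{6d^3}\le\gamma_*\le10\Big(\frac23\Big)^{d/4}.
\end{equation}
A bounded periodic drive suffices for the upper bound.
\end{thm}

\noindent The proof is in Appendix~\ref{app:ladder}. The drive stores a bit by placing the system in the upper or the lower half of the ladder, and it exchanges the halves rapidly. The ground state acts as a refrigerator \cite{BGH} that the two encoded states use in turn. Each of them then drifts away from the one transition that joins the halves. A constant Hamiltonian would need the system itself to time this alternation, and we show that it cannot do so accurately enough.

\section*{Conclusion and Outlook}
We have made the criterion of Ref.~\cite{WMT} quantitative. The worst-case rate is $\Theta(1)\,\Gamma(\lambda/\Gamma)^{d-1}$ for small leakage, and the rate is at least inverse polynomial in $d$ at fixed $h/\Gamma$. The proofs of Eqs.~\eqref{eq:leak} and \eqref{eq:cond} use the dissipator one instant at a time. Both rates therefore hold for time-dependent $L_j(t)$ as well, with $\Gamma$ a uniform upper bound and $\lambda,h$ uniform lower bounds.

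For purely Hamiltonian control, our optimality statements concern the worst dissipator with given parameters. We do not have a formula for $\gamma_*$ of each individual dissipator, and Theorem~\ref{thm:ladder} shows that gaps for constant Hamiltonians cannot supply one. It would also be useful to close the gap of at most $6^d$ in Theorem~\ref{thm:leak} at large leakage, and to decide whether $N$ decaying qubits have $\gamma_*=2^{-O(N)}$.

\appendix
\section{Preliminaries}\label{app:pre}
\subsection{Notation}
Given an orthonormal basis $\{e_k\}$, the transition rate from $l$ to $k$ is $W_{kl}=\sum_j|\bra{e_k}L_j\ket{e_l}|^2$. Including diagonal entries, $\sum_kW_{kl}\le\Gamma$ and $\sum_{k,l}W_{kl}=M$. The projector belonging to an index set $A$ has $\Lambda(A)=\sum_{l\in A,\,k\notin A}W_{kl}$. If $\pi=\mathrm{diag}(p)$ and $X=\mathrm{diag}(f)$ in this basis, then
\begin{equation}\label{eq:classical}
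C=\sum_{k,l}W_{kl}\frac{p_l}{p_k},\quad E=\sum_{k,l}W_{kl}\,p_l(f_k-f_l)^2,\quad\Var=\frac12\sum_{k,l}p_kp_l(f_k-f_l)^2=\min_c\sum_kp_k(f_k-c)^2.
\end{equation}

The parameter $\delta$ of Ref.~\cite{WMT} is the largest number such that, in every basis, the transitions of rate at least $\delta$ contain a spanning tree leading from every index to a root. Given $P\perp Q$, choose a basis that diagonalizes both. One of the two index sets misses the root, so a tree edge leaves it. Hence $\delta\le\lambda$.

Equation~\eqref{eq:contr} extends by homogeneity to all traceless Hermitian operators. Consequently, a constant generator with an eigenvalue $z$ on traceless operators admits no rate above $-\re z$. A $T$-periodic generator whose period map has an eigenvalue $\zeta$ there admits none above $-T^{-1}\ln|\zeta|$.

We use first-order perturbation theory in the following form \cite[Theorem II.5.4]{Kato}. Let $z_0$ be a semisimple eigenvalue of a matrix $A$, with eigenprojection $\Pi$. Then the eigenvalues of $A+\tau A'+o(\tau)$ near $z_0$ are $z_0+\tau z_i+o(\tau)$, where the $z_i$ are the eigenvalues of $\Pi A'\Pi$ on the range of $\Pi$.

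\subsection{Evolution of eigenvalues and fast averaging}
The next two lemmas are versions of known facts \cite{Malvetti,WMT}. We include proofs in the form we need.

\begin{lem}\label{lem:eig}
Let $x(t)$ be a Hermitian solution of Eq.~\eqref{eq:master}. Its ordered eigenvalues $x_k(t)$ are locally absolutely continuous. For a measurable choice of eigenbasis and almost all $t$,
\begin{equation}\label{eq:eig}
\dot x_k=\sum_l\big(R_{kl}x_l-R_{lk}x_k\big),
\end{equation}
where $R=W$ in that basis. With engineered jumps, $R=W+W'$, where $W'_{kl}\ge0$ and $\sum_{k,l}W'_{kl}\le\kappa$.
\end{lem}
\begin{proof}
Ordered eigenvalues are Lipschitz functions of the matrix, so $x$ and all $x_k$ are differentiable at almost every time. If $x_k=x_{k+1}$ at such a time, the nonnegative function $x_k-x_{k+1}$ has a minimum there, and so $\dot x_k=\dot x_{k+1}$. By perturbation theory, the compression of $\dot x$ to each eigenspace is then scalar. Hence $\dot x_k=\bra{e_k}\dot x\ket{e_k}$ in every ordered eigenbasis. The commutator with $H$ has zero diagonal in such a basis, and the dissipators give Eq.~\eqref{eq:eig}. A measurable eigenbasis is obtained by applying Gram--Schmidt to the columns of the spectral projectors.
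\end{proof}

\begin{lem}\label{lem:avg}
Let $\mathcal U_1,\dots,\mathcal U_N$ be unitary channels. If $\bar\D=N^{-1}\sum_i\mathcal U_i^{-1}\D\,\mathcal U_i$ has an eigenvalue $z$ on traceless operators, then $\gamma_*\le-\re z$. Bounded periodic drives approach this bound.
\end{lem}
\begin{proof}
A strong constant Hamiltonian implements any given unitary in time $\tau^2$, with error $O(\tau^2)$. For each $i$ in turn, apply $\mathcal U_i$, wait a time $\tau/N$ with $H=0$, and apply $\mathcal U_i^{-1}$. The period is $\tau+O(\tau^2)$ and the period map is $\mathrm{id}+\tau\bar\D+O(\tau^2)$. On traceless operators it has an eigenvalue $1+\tau z+o(\tau)$. Let $\tau\to0$.
\end{proof}

\section{Dissipators with slow contraction}\label{app:ex}
One construction gives both converses. Divide a basis into levels $0,1,\dots,n+1$ of sizes $N_i$. Level $0$ consists of one vector $\ket o$ and level $n+1$ of one vector $\ket b$. For $\eps>0$, take the jump operators
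\begin{equation}
\sqrt{\eps/N_{i+1}}\,\ket k\!\bra l\ \ (l\text{ in level }i,\ k\text{ in level }i+1),\qquad\ket o\!\bra l\ \ (l\ne b),\qquad\ket b\!\bra b.
\end{equation}
Then $\Gamma=1+\eps$. If $y_i$ is the average of the diagonal entries of a projector $P$ over level $i$, then
\begin{equation}\label{eq:exleak}
\Lambda(P)=\eps\sum_{i=0}^nN_iy_i(1-y_{i+1})+(1-y_0)\sum_{i=0}^nN_iy_i+y_{n+1}(1-y_{n+1}).
\end{equation}
Of two nonzero, mutually orthogonal projectors, one has $y_{n+1}\le1/2$. We call it $P$ below. It satisfies $\sum_{i\le n}N_iy_i\ge\frac12\tr P\ge\frac12$.

Put $\theta=\eps/(1+\eps)$. Let $F$ be the diagonal observable equal to $1$ on level $0$ and to $1-\theta^{n+1-i}$ on level $i\ge1$. Then $\D^\dagger F=-\eps\theta^n\ket o\!\bra o\ge-\eps\theta^nF$. With $H=0$, the expectation of $F$ is therefore at least $e^{-\eps\theta^nt}$ when starting from $\ket o$. It is zero when starting from $\ket b$. Hence
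\begin{equation}\label{eq:exrate}
\gamma_*\le\eps\theta^n.
\end{equation}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:leak}]
Take all $N_i=1$, $n=d-2$ and $\eps\le1/2$. Using $y_i(1-y_{i+1})\ge y_i-y_{i+1}$ in Eq.~\eqref{eq:exleak} gives
\[
\Lambda(P)\ge\eps(y_0-y_{n+1})+\tfrac12(1-y_0)+\tfrac12y_{n+1}\ge\eps.
\]
The pair $\ket o\!\bra o,\ket b\!\bra b$ attains this value. Thus $\lambda=\eps$ and $\lambda/\Gamma=\theta$, which ranges over $(0,1/3]$. Equation~\eqref{eq:exrate} is the claim.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:cond}]
Take $\eps=1$ and $N_i=\lceil\eta S_{i-1}\rceil$ for $1\le i\le n$, where $S_i=N_0+\dots+N_i$. Let $j$ be the last level with $y_j>1/2$, or $j=0$ if there is none. The first sum in Eq.~\eqref{eq:exleak} gives $\Lambda(P)\ge\frac12\sum_{i=j}^nN_iy_i$. If $j\ge1$, we also have $\sum_{i<j}N_iy_i\le S_{j-1}\le2N_jy_j/\eta$. Therefore
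\[
\tr P\le2(1+2/\eta)\sum_{i=j}^nN_iy_i\le12\Lambda(P)/\eta,
\]
and $h\ge\eta/12=\eta\Gamma/24$. Next, $S_i+1/\eta\le(1+\eta)(S_{i-1}+1/\eta)$, so $d=S_n+1\le(2/\eta)e^{\eta n}$. Equation~\eqref{eq:exrate} gives $\gamma_*\le2^{-n}\le(\eta d/2)^{-(\ln2)/\eta}$. Since $\ln2>1/2$, this is below $d^{-1/(2\eta)}$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:var} and its consequences}\label{app:var}
\subsection{The lower bound}
Let $x(t)$ be a nonzero traceless Hermitian solution, with eigenvalues $x_k$ and rates $R=W+W'$ from Lemma~\ref{lem:eig}. Let $p(t)$ solve the linear equation \eqref{eq:eig} with the same rates and with $p_k(s)=1/d$. It remains a probability vector, and its entries are positive because $\dot p_k\ge-(M+\kappa)p_k$. Put $f_k=x_k/p_k$, and let $C(t)$ and $E(t)$ be given by Eq.~\eqref{eq:classical} in the eigenbasis of $x(t)$.

Almost everywhere,
\[
\frac d{dt}\sum_k\ln p_k=\sum_{k,l}R_{kl}\frac{p_l}{p_k}-\sum_{k,l}R_{kl}\ge C(t)-M-\kappa.
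\]
The uniform distribution maximizes $\sum_k\ln p_k$. Hence, for all $t>s$,
\begin{equation}\label{eq:budget}
\frac1{t-s}\int_s^tC(\tau)\,d\tau\le M+\kappa.
\end{equation}
Let $\chi=\sum_kx_k^2/p_k$. Since $\sum_kp_kf_k=\tr x=0$, this is the variance of $f$. Equation~\eqref{eq:eig} gives
\[
\dot\chi=\sum_k(2f_k\dot x_k-f_k^2\dot p_k)=-\sum_{k,l}R_{kl}\,p_l(f_k-f_l)^2\le-E(t)\le-\varphi(C(t))\,\chi.
\]
By Jensen's inequality, Eq.~\eqref{eq:budget} and the monotonicity of $\varphi$,
\[
\chi(t)\le e^{-\varphi(M+\kappa)(t-s)}\chi(s).
\]
Cauchy--Schwarz gives $\norm{x(t)}_1^2\le\chi(t)$. Tracelessness gives $\chi(s)=d\norm{x(s)}_2^2\le\frac d2\norm{x(s)}_1^2$. This proves the first statement. For the lower bound in Eq.~\eqref{eq:two}, take $\varphi(m)=g(m_0)\max\{1-m/m_0,0\}$ with $m_0=2M+2\kappa$.

\subsection{The upper bound}
Let $\pi=\mathrm{diag}(p)$ and $X=\mathrm{diag}(f)$ be admissible in $g(\kappa)$. We add the time-reversed transitions, a classical form of continuous Petz recovery \cite{KMK}:
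\[
J_{kl}=\sqrt{W_{kl}\,p_l/p_k}\;\ket{e_l}\!\bra{e_k}\qquad(k\ne l).
\]
Their total strength is at most $C(\pi)\le\kappa$. For $k\ne l$, the total rates satisfy $R_{kl}p_l=W_{kl}p_l+W_{lk}p_k$. The classical chain $R$ is thus reversible with respect to $p$, and its Dirichlet form is $\frac12\sum_{k,l}R_{kl}p_l(f_k-f_l)^2=E_\pi(X)$. By the Rayleigh principle, its generator has a real eigenvalue $z\ge-E_\pi(X)/\Var_\pi X$ on vectors of sum zero.

Take $H=\Omega\sum_kk\ket{e_k}\!\bra{e_k}$, and apply perturbation theory to $\Omega^{-1}\Li$ on traceless operators. The unperturbed kernel consists of the traceless diagonal matrices, and the dissipators compress to the generator of $R$ there. So $\Li$ has an eigenvalue tending to $z$ as $\Omega\to\infty$. Taking the infimum over $\pi$ and $X$ gives $\gamma_*(\kappa)\le g(\kappa)$.\qed

\subsection{The rate in Theorem~\ref{thm:leak}}
\begin{lem}\label{lem:leak}
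Let $\lambda>0$ and $n=d-2$. Then $g(m)\ge\lambda\big(\sqrt2+\sqrt{m/(n\lambda)}\big)^{-2n}$, where the right side means $\lambda$ if $n=0$.
\end{lem}
\begin{proof}
Fix a basis and vectors $p,f$ with $C\le m$. Call a nonempty index set $A$ a trap if $\Lambda(A)<\lambda$. The full set is a trap, and any two traps intersect by the definition of $\lambda$. Let $c$ be the largest value of $\min_Af$ over traps $A$. Then $\min_Af\le c\le\max_Af$ for every trap. Hence the functions $f^\pm=\max\{\pm(f-c),0\}$ each vanish somewhere and have no trap inside their support. Moreover,
\[
\Var\le\sum_kp_k(f_k^+)^2+\sum_kp_k(f_k^-)^2,\qquad E(f)\ge E(f^+)+E(f^-).
\]
It is therefore enough to bound $E(f)/\sum_kp_kf_k^2$ from below when $f$ is one of $f^\pm$.

Put $a_k=\sqrt{p_k}f_k$ and order the indices so that $a_1\ge\dots\ge a_d=0$. Define $b_k\ge0$ by $\lambda b_k^2=\sum_lW_{kl}p_l/p_k$, so that $\sum_kb_k^2\le m/\lambda$. For $l\le i<k$,
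\[
a_i\le a_l\le\sqrt{p_l}\,|f_l-f_k|+\sqrt{p_l/p_k}\;a_k.
\]
Take the $\ell^2$ norm over these pairs $(k,l)$ with weights $W_{kl}$. If $a_i>0$, then $\{1,\dots,i\}$ is not a trap, so the weights sum to at least $\lambda$. We obtain
\[
a_i\le\sqrt{E/\lambda}+\Big(\sum_{k>i}b_k^2a_k^2\Big)^{1/2}\le\sqrt{E/\lambda}+\sum_{k=i+1}^{d-1}b_ka_k,
\]
which also holds if $a_i=0$. Downward induction gives $a_i\le\sqrt{E/\lambda}\prod_{k=i+1}^{d-1}(1+b_k)$. Therefore
\[
\sum_ia_i^2\le\frac E\lambda\sum_{i=1}^{d-1}\prod_{k=i+1}^{d-1}(1+b_k)^2\le\frac E\lambda\prod_{k=2}^{d-1}\big(1+(1+b_k)^2\big)\le\frac E\lambda\prod_{k=2}^{d-1}\big(\sqrt2+b_k\big)^2.
\]
The last product has $n$ factors. By the arithmetic--geometric mean and Cauchy--Schwarz inequalities, it is at most $(\sqrt2+\sqrt{m/(n\lambda)})^{2n}$.
\end{proof}

The bound in Lemma~\ref{lem:leak} is non-increasing and log-convex in $m$, so it can serve as $\varphi$ in Theorem~\ref{thm:var}. For $n\ge1$, the inequality $M\le d\Gamma$ gives
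\[
\Big(\sqrt2+\sqrt{M/(n\lambda)}\Big)^{2n}\le(d/n)^n\Big(\sqrt2+\sqrt{\Gamma/\lambda}\Big)^{2n}\le e^2(\Gamma/\lambda)^n\Big(1+\sqrt{2\lambda/\Gamma}\Big)^{2n}.
\]
This proves Eq.~\eqref{eq:leak}. For $d=2$ the rate obtained is $\lambda/2$, which is larger than claimed.\qed

\subsection{Proof of Corollary~\ref{cor:words}}
Rescale time so that $\Gamma=1$. Let $\pi,X$ be admissible in $g(m)$, and put $\tilde L_j=\pi^{-1/2}L_j\pi^{1/2}$. For $w=j_1\dots j_k$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
[X,L_w]\pi^{1/2}=\sum_{i=1}^kL_{j_1}\cdots L_{j_{i-1}}\,[X,L_{j_i}]\pi^{1/2}\,\tilde L_{j_{i+1}}\cdots\tilde L_{j_k}.
\end{equation}
For any $Y$ we have $\sum_j\norm{L_jY}_2^2\le\norm Y_2^2$ and $\sum_j\norm{Y\tilde L_j}_2^2\le m\norm Y_2^2$. By Minkowski's inequality,
\[
\sum_{|w|=k}\norm{[X,L_w]\pi^{1/2}}_2^2\le E\Big(\sum_{i=0}^{k-1}m^{i/2}\Big)^2\le E\,(1+\sqrt m)^{2(k-1)}.
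\]
Also $\sum_{|w|\le n}\norm{L_w\pi^{1/2}}_2^2\le n+1$. From $[X,L_w^\dagger L_{w'}]=L_w^\dagger[X,L_{w'}]-[X,L_w]^\dagger L_{w'}$ we get
\begin{equation}\label{eq:pair}
\norm{\pi^{1/2}[X,L_w^\dagger L_{w'}]\pi^{1/2}}_2\le\norm{L_w\pi^{1/2}}_2\norm{[X,L_{w'}]\pi^{1/2}}_2+(w\leftrightarrow w').
\end{equation}
Square this and sum over $|w|,|w'|\le n$. Evaluating the left side in a common eigenbasis of $\pi$ and $X$ shows that it is at least $2\omega_n\Var_\pi X$. Hence
\[
2\omega_n\Var_\pi X\le4n(n+1)(1+\sqrt m)^{2(n-1)}E.
\]
The resulting lower bound on $g(m)$ is convex and non-increasing, and Theorem~\ref{thm:var} yields Eq.~\eqref{eq:words}.

Let $V_i(u)$ be the span of the vectors $L_wu$ with $|w|\le i$. These spaces are invariant for $i\ge d-1$, so $\lambda>0$ implies $\omega_{d-1}>0$. As $\omega_0=0$ and $\omega_n$ is non-decreasing, $r$ exists. Equation~\eqref{eq:words} with $n=r+1$ gives $\gamma_*(\kappa)=\Omega(\kappa^{-r})$.

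For the reverse bound, choose unit vectors with $V_r(u)\perp V_r(v)$, and an orthonormal basis adapted to both chains of subspaces. Define the depth of a basis vector as the least $i\le r$ for which it lies in $V_i(u)$ or $V_i(v)$, and as $r+1$ if there is none. A transition raises the depth by at most one. Let $\kappa\ge M$, $\theta=M/\kappa$ and $p_k=\theta^{\mathrm{depth}(k)}/Z$, where $Z$ normalizes $p$. Then $C\le M/\theta=\kappa$. Let $X$ be the projector onto $V_r(u)$. Only transitions starting at depth at least $r$ change $X$, so $E\le M\theta^r/Z$. The vectors $u$ and $v$ alone give $\Var\ge1/(2Z)$. Hence $\gamma_*(\kappa)\le g(\kappa)\le2M(M/\kappa)^r$.\qed

\subsection{Two applications}
\emph{Decaying qubits.} For $L_j=\sigma_j^-$ on $N$ qubits we have $\Gamma=N$. The one-qubit matrix units are $\sigma^-$, $\sigma^+$, $\sigma^+\sigma^-$ and $I-\sigma^+\sigma^-$. So each $N$-qubit matrix unit is a signed sum of at most $2^N$ operators $L_w^\dagger L_{w'}$ with $|w|,|w'|\le N$. For unit vectors $u,v$, some matrix unit has a matrix element of modulus at least $2^{-N}$ between them. Thus $\omega_N\ge(4N)^{-2N}$, and Eq.~\eqref{eq:words} gives the rate quoted in the main text.

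\emph{Unital dissipators.} If $\D(I)=0$, each row sum of $W$ equals the corresponding column sum. Hence
\[
C-M=\sum_{k,l}W_{kl}\Big(\frac{p_l}{p_k}-1\Big)\ge\sum_{k,l}W_{kl}\ln\frac{p_l}{p_k}=0,
\]
with equality only if $\pi$ commutes with all $L_j$. Suppose that only scalars commute with all $L_j$ and $L_j^\dagger$. Then equality forces $\pi=I/d$. Choose $\varphi$ equal to $\infty$ below $M$, to $g(M)$ at $M$, and to $0$ above $M$. Theorem~\ref{thm:var} gives the rate $\frac12\min\sum_j\norm{[X,L_j]}_2^2/\norm X_2^2$ over traceless Hermitian $X$, as found in Ref.~\cite{WMT}.

\section{Proof of the bounds in Theorem~\ref{thm:cond}}\label{app:cond}
\subsection{The lower bound}
Set
\[
\alpha=\frac h{5\Gamma}\le\frac15,\qquad\eps=\tfrac12(d+1)^{-1/\alpha},\qquad T=\frac{4\ln d}{\alpha\Gamma},\qquad\gamma=\frac{\eps d\,\Gamma}4.
\]
This $\gamma$ is at least the rate in Eq.~\eqref{eq:cond}, and $\gamma T\le(2\alpha)^{-1}3^{2-1/\alpha}\le1/2$. Let $x(t)$ be a traceless Hermitian solution with eigenvalues $x_k$. Put $\mu=\norm x_1/2$ and normalize so that $\mu(s)=1$. We show that
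\begin{equation}\label{eq:step}
\mu(s+T)\le1-\gamma T.
\end{equation}
Iterating gives Eq.~\eqref{eq:contr} with $K=e^{\gamma T}\le2$. Since $\mu$ is non-increasing, we may assume $\mu\ge1/2$ throughout $[s,s+T]$.

For $y\ge0$ let $\psi(y)=(1+y/\eps)^\alpha-1$. This function is increasing and concave, with
\[
\psi(0)=0,\qquad\psi'\le\alpha/\eps,\qquad y\psi'(y)\le\alpha(\psi(y)+1),\qquad\psi(1/2)\ge d.
\]
Let $S_\pm=\{k:\pm x_k>0\}$ and $\Psi_\pm=\sum_{k\in S_\pm}\psi(|x_k|)$. Subadditivity and monotonicity of $\psi$ give
\begin{equation}\label{eq:Psi}
d\le\psi(\mu)\le\Psi_\pm\le d\,\psi(1).
\end{equation}
An absolutely continuous function has zero derivative almost everywhere on its zero set. By Lemma~\ref{lem:eig}, for almost all times,
\begin{align*}
|\dot\mu|&=\sum_{l\in S_+,\,k\notin S_+}W_{kl}x_l+\sum_{k\in S_+,\,l\notin S_+}W_{kl}|x_l|,\\
\dot\Psi_+&\ge\sum_{k\in S_+}\sum_lW_{kl}\,\psi'(x_k)\,x_l-\alpha\Gamma(\Psi_++d).
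\end{align*}
Write $y_+=\max\{y,0\}$ and $\psi_k=\psi((x_k)_+)$. There are three kinds of pairs to consider:
\begin{itemize}
\item If $k,l\in S_+$, concavity gives $\psi'(x_k)x_l\ge(\psi_l-\psi_k)_+$.
\item If $k\in S_+$ and $l\notin S_+$, then $\psi'(x_k)x_l\ge-(\alpha/\eps)|x_l|$ and $(\psi_l-\psi_k)_+=0$.
\item If $l\in S_+$ and $k\notin S_+$, then $(\psi_l-\psi_k)_+\le(\alpha/\eps)x_l$.
\end{itemize}
Together these give
\[
\dot\Psi_+\ge\sum_{k,l}W_{kl}(\psi_l-\psi_k)_+-2\alpha\Gamma\Psi_+-\frac\alpha\eps|\dot\mu|.
\]
The first term equals $\int_0^\infty\Lambda(\{k:\psi_k>y\})\,dy$. It is nonnegative, and it is at least $h\Psi_+$ if every $A\subseteq S_+$ satisfies $\Lambda(A)\ge h|A|$. The same statements hold for $\Psi_-$. By the definition of $h$, at each time at least one of the disjoint sets $S_\pm$ has this property. Using $\Psi_\pm\ge d$ and $h=5\alpha\Gamma$,
\[
\frac d{dt}\ln(\Psi_+\Psi_-)\ge\alpha\Gamma-\frac{2\alpha}{\eps d}|\dot\mu|.
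\]
By Eq.~\eqref{eq:Psi} and $\mu(s)=1$, the left side integrates over $[s,s+T]$ to at most $2\ln d=\alpha\Gamma T/2$. Hence $1-\mu(s+T)\ge\eps d\,\Gamma T/4$, which is Eq.~\eqref{eq:step}.

\subsection{The upper bound}
Let $P_1\perp P_2$ attain $h$, and put $P_3=I-P_1-P_2$, omitting it if it is zero. Apply Lemma~\ref{lem:avg} to the finite group generated by independent Weyl operators and signs on these blocks. Averaging an operator $Y$ over this group gives $\sum_i\tr(P_iY)P_i/\tr P_i$. So $\bar\D$ preserves the span of the $P_i$, and acts on it as a Markov generator with exit rates $q_i=\Lambda(P_i)/\tr P_i$. Here $q_1,q_2\le h$.

With two blocks, the eigenvalue on traceless operators is $-(q_1+q_2)\ge-2h$. With three blocks, call the two eigenvalues $-z_1,-z_2$. The trace and the principal $2\times2$ minors give
\[
z_1+z_2=q_1+q_2+q_3,\qquad z_1z_2\le q_1q_2+q_1q_3+q_2q_3\le(q_1+q_2)(z_1+z_2).
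\]
If all $q_i$ vanish there is nothing to prove. Otherwise, whether the $z_i$ are real or complex conjugate, $\min_i\re z_i\le2z_1z_2/(z_1+z_2)\le4h$.\qed

\section{The uniform ladder: Proof of Theorem~\ref{thm:ladder}}\label{app:ladder}
Here $\Gamma=1$, $M=d-1$ and $L^\dagger L=I-P_0$, where $P_0=\ket0\!\bra0$. We write $Y_{00}=\bra0Y\ket0$.

\subsection{A periodic drive with exponentially slow contraction}
For $d\le7$ the bound follows from $\gamma_*\le4h\le4$, so let $n=\lfloor d/2\rfloor\ge4$. Relabel the lowest $2n$ levels, from top to bottom, as
\[
-2,-4,-6,\dots,\qquad\dots,-5,-3,-1,\qquad1,2,\dots,n.
\]
The first two groups list the even and the odd integers in $[-n,-1]$. If $d$ is odd, give the remaining top level the label $0$. Apply Lemma~\ref{lem:avg} to the identity and the permutation $k\mapsto-k$.

On diagonal matrices, $\bar\D$ generates a reflection-symmetric Markov chain. A label $k\ge1$ has the following moves, each of rate $1/2$:
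\begin{itemize}
\item $k\to k+1$, if $k<n$.
\item $k\to k-2$ for odd $k$, and $k\to k+2$ for even $k$. The exception is the largest even label, which moves to the largest odd label.
\end{itemize}
Population vectors with $x_{-k}=-x_k$ are traceless and form an invariant subspace. The only moves between the two signs are $\pm1\to\mp1$. In the coordinates $x_1,\dots,x_n$, the generator is therefore a matrix $A$ with nonnegative off-diagonal entries. Its transpose is the backward generator of the chain acting on odd functions.

Let $\beta=2/3$, $V_{2i}=\beta^i$ and $V_{2i-1}=2\beta^i$. Define $F_k=5/3-V_k$ for $k\ge1$, and extend $F$ as an odd function. Then $F_k\ge1/3$ for $k\ge1$, and the formula also gives the correct value $F_{-1}=-1/3$. The identities
\[
V_{2i+1}+V_{2i+2}=2V_{2i},\qquad V_{2i}+V_{2i-3}=2V_{2i-1}
\]
show that $(A^TF)_k=0$ for $1\le k\le n-2$. The moves from $n-1$ and from $n$ have total rate at most $1$ and end at labels $j\ge n-3$, where $V_j\le2\beta^{(j+1)/2}\le3\beta^{n/2}$. Hence $A^TF\ge-9\beta^{n/2}F$ entrywise.

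By the Perron--Frobenius theorem, $A$ has a nonnegative eigenvector with a real eigenvalue $z$. Pairing it with $F$ gives $-z\le9\beta^{n/2}\le9\beta^{(d-1)/4}<10\beta^{d/4}$.

\subsection{A lower bound for all drives}
Let $\pi,X$ be admissible in $g(m)$. The matrix $\tilde L=\pi^{-1/2}L\pi^{1/2}$ is nilpotent and $\norm{\tilde L}_2^2\le m$. We use the known bound $\norm{\tilde L^k}^2\le m^k/k!$ \cite{Gil}.

To verify it, take an orthonormal basis in which $\tilde L$ is strictly upper triangular. Let $c_j$ be the squared norm of column $j$, and let $\Pi_i$ project onto the first $i$ basis vectors. Then $\norm{\tilde L^k\Pi_i}^2\le\sum_{j\le i}c_j\norm{\tilde L^{k-1}\Pi_{j-1}}^2$. By induction, $\norm{\tilde L^k}^2\le\sum_{j_1<\dots<j_k}c_{j_1}\cdots c_{j_k}\le m^k/k!$.

Equation~\eqref{eq:leibniz} and Cauchy--Schwarz now give $\norm{[X,L^k]\pi^{1/2}}_2^2\le de^mE$ for $k\le d$. Since $\ket a\!\bra b=(L^\dagger)^aL^b-(L^\dagger)^{a+1}L^{b+1}$, Eq.~\eqref{eq:pair} gives
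\[
\norm{\pi^{1/2}[X,\ket a\!\bra b]\pi^{1/2}}_2^2\le16\,d\,e^mE.
\]
The sum of the left side over $a,b$ is the same in every orthonormal basis. In a common eigenbasis of $\pi$ and $X$ it equals $2\Var_\pi X$. Thus $g(m)\ge e^{-m}/(8d^3)$, and Theorem~\ref{thm:var} gives $\gamma_*\ge e^{1-d}/(16d^3)\ge e^{-d}/(6d^3)$.

\subsection{A polynomial gap for constant Hamiltonians}
Fix $H$, let $\Li=-i[H,\cdot\,]+\D_L$, and let $\sigma$ be a stationary state. Let $z=-\gamma+i\omega$ be an eigenvalue on traceless operators, with an eigenvector $x$ satisfying $\norm x_2=1$.

\emph{Step 1: the ground state is populated.} For any operator $Y$,
\[
\norm{LYL^\dagger}_2^2=\norm Y_2^2-\norm{P_0Y}_2^2-\norm{YP_0}_2^2+|Y_{00}|^2.
\]
Combining this with $\D_LY=LYL^\dagger-Y+\frac12\{P_0,Y\}$ yields
\begin{equation}\label{eq:energy}
2\re\tr(Y^\dagger\Li Y)=|Y_{00}|^2-\norm{Y-LYL^\dagger}_2^2\le|Y_{00}|^2-d^{-2}\norm Y_2^2.
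\end{equation}
The inequality follows from $Y=\sum_{k=0}^{d-1}L^k(Y-LYL^\dagger)(L^\dagger)^k$. Taking $Y=\sigma$ gives $\sigma_{00}\ge d^{-3/2}$.

Denote time averages over $[0,T]$ by a bar. For any evolving state, $\Li\bar\rho=(\rho(T)-\rho(0))/T$. Taking $Y=\bar\rho$ gives $(\bar\rho_{00})^2\ge d^{-3}-2/T$. Hence
\begin{equation}\label{eq:q}
q\coloneqq\bar\rho_{00}\ge(2d^3)^{-1/2}\qquad\text{if }T\ge4d^3.
\end{equation}

\emph{Step 2: a slowly decaying mode must oscillate.} The operator $Y=x-(x_{00}/\sigma_{00})\sigma$ satisfies $Y_{00}=0$ and $\Li Y=zx$. Equation~\eqref{eq:energy} gives $\norm Y_2\le2d^2|z|$. On the other hand, $x=Y-\tr(Y)\sigma$ gives $1\le2\sqrt d\,\norm Y_2$. Hence $|z|\ge d^{-5/2}/4$.

If $\gamma\ge d^{-5/2}/8$, we are done. Otherwise $|\omega|\ge d^{-5/2}/8$, and we can fix a multiple $T$ of $2\pi/|\omega|$ with $4d^3\le T\le55d^3$.

\emph{Step 3: an almost conserved rotating observable.} Choose $X\ne0$ with $\Li^\dagger X=zX$. Scale it so that its numerical radius is $1$ and $\bra vX\ket v=1$ for a unit vector $v$. Define
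\[
B(t)=\tfrac12\big(e^{-i\omega t}X+e^{i\omega t}X^\dagger\big),\qquad\rho(t)=e^{t\Li}\ket v\!\bra v.
\]
Then $\norm B\le1$ and $\dot B+\Li^\dagger B=-\gamma B$. Therefore $\tr\rho B=e^{-\gamma t}$, and on $[0,T]$
\begin{equation}\label{eq:top}
\norm{(I-B)\rho^{1/2}}_2^2\le2\tr\rho(I-B)\le2\gamma T.
\end{equation}
We also have $\Li^\dagger(B^2)=\{B,\Li^\dagger B\}+[B,L]^\dagger[B,L]$. For any evolving state $\nu(t)$ this gives
\[
\frac d{dt}\tr\nu B^2=-2\gamma\tr\nu B^2+\norm{[B,L]\nu^{1/2}}_2^2.
\]
For $\nu=\sigma$, the left side has zero average by periodicity. For $\nu=\rho$, its average is at most zero, because $\tr\rho B^2$ starts at its largest possible value $1$. Hence
\begin{equation}\label{eq:comm}
\overline{\norm{[B,L]\sigma^{1/2}}_2^2}\le2\gamma,\qquad\overline{\norm{[B,L]\rho^{1/2}}_2^2}\le2\gamma.
\end{equation}

\emph{Step 4: visits to the ground state cannot be timed sharply.} Since $[B,P_0]=[B,L]^\dagger L-L^\dagger[B,L]$,
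\[
\norm{\sigma^{1/2}(I-B)P_0\rho^{1/2}}_2\le\sqrt{\sigma_{00}}\,\norm{(I-B)\rho^{1/2}}_2+\norm{[B,L]\sigma^{1/2}}_2+\norm{[B,L]\rho^{1/2}}_2.
\]
By Cauchy--Schwarz, the left side is at least $\sqrt{\sigma_{00}\,\rho_{00}(t)}\,|u(t)|$, where
\[
u(t)=\sigma_{00}^{-1}\re\bra0\sigma(I-B(t))\ket0=1-a\cos(\omega t+\phi)
\]
for some $a\ge0$ and some phase $\phi$. Taking root-mean-square averages and using Eqs.~\eqref{eq:top} and \eqref{eq:comm},
\begin{equation}\label{eq:upper}
\overline{u^2\rho_{00}}\le2\gamma\big(\sqrt T+2d^{3/4}\big)^2\le180\,\gamma d^3.
\end{equation}

Let $\xi=q^2/8$. The condition $|u|\le\xi$ requires $a\ge1/2$ and confines the cosine to an interval of length at most $4\xi$. A cosine spends at most a fraction $\pi^{-1}\arccos(1-y)\le\sqrt{y/2}$ of its period in an interval of length $y\le2$. So $|u|\le\xi$ holds for at most a fraction $q/2$ of $[0,T]$. As $0\le\rho_{00}\le1$ has average $q$,
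\[
\overline{u^2\rho_{00}}\ge\xi^2q/2=q^5/128.
\]
Together with Eqs.~\eqref{eq:q} and \eqref{eq:upper}, this gives $\gamma\ge10^{-6}d^{-21/2}\ge10^{-6}d^{-11}$ for every $H$.\qed

\begin{thebibliography}{99}
\bibitem{BGH} M. Ben-Or, D. Gottesman, and A. Hassidim, Quantum refrigerator, arXiv:1301.1995.
\bibitem{DiMeglio} G. Di Meglio, D. Chru\'sci\'nski, K. Audenaert, M. B. Plenio, and S. F. Huelga, Asymptotic relaxation in quantum Markovian dynamics, arXiv:2410.14313.
\bibitem{YH} H. Yoshida and R. Hamazaki, Theory of steady states for Lindblad equations beyond time-independence: classification, uniqueness and symmetry, arXiv:2602.13095.
\bibitem{WMT} L. H. Wolff, D. Malz, and R. Trivedi, Contractivity of time-dependent driven-dissipative systems, arXiv:2602.16067.
\bibitem{MB} P. Menczel and K. Brandner, Algebraic criteria for complete relaxation in autonomous and periodically driven open quantum systems, arXiv:2610.29084.
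\bibitem{CMA} M. Cao, A. S. Morse, and B. D. O. Anderson, Reaching a consensus in a dynamically changing environment: convergence rates, measurement delays, and asynchronous events, SIAM J. Control Optim. \textbf{47}, 601 (2008).
\bibitem{AB} D. Angeli and P.-A. Bliman, Tight estimates for convergence of some non-stationary consensus algorithms, arXiv:0706.0630.
\bibitem{LS} G. F. Lawler and A. D. Sokal, Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality, Trans. Amer. Math. Soc. \textbf{309}, 557 (1988).
\bibitem{Malvetti} E. Malvetti, F. vom Ende, G. Dirr, and T. Schulte-Herbr\"uggen, Reachability, coolability, and stabilizability of open Markovian quantum systems with fast unitary control, arXiv:2308.00561.
\bibitem{SCZ} L. Saloff-Coste and J. Z\'u\~niga, Merging for time inhomogeneous finite Markov chains, Part I: singular values and stability, Electron. J. Probab. \textbf{14}, 1456 (2009).
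\bibitem{NL} A. Nedi\'c and J. Liu, Lyapunov approach to consensus problems, arXiv:1407.7585.
\bibitem{Lebreuilly} J. Lebreuilly, K. Noh, C.-H. Wang, S. M. Girvin, and L. Jiang, Autonomous quantum error correction and quantum computation, arXiv:2103.05007.
\bibitem{Shtanko} O. Shtanko, Y.-J. Liu, S. Lieu, A. V. Gorshkov, and V. V. Albert, Bounds on autonomous quantum error correction, arXiv:2308.16233.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1995).
\bibitem{KMK} H. Kwon, R. Mukherjee, and M. S. Kim, Reversing Lindblad dynamics via continuous Petz recovery map, Phys. Rev. Lett. \textbf{128}, 020403 (2022).
\bibitem{Gil} M. I. Gil', \emph{Operator Functions and Localization of Spectra}, Lecture Notes in Mathematics 1830 (Springer, 2003).
\end{thebibliography}
\end{document}
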